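# Stable linked and knotted vortex solitons in isotropic nonlinear potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** A self-defocusing cubic nonlinearity whose strength grows rapidly with the radius is known to support stable three-dimensional solitons, vortex tori and hopfions. Whether it can also support stable linked rings was left open in a review of the subject. We prove that the vortex lines of a linearly stable soliton can form *any* knot or link. The medium is spherically symmetric and has no linear potential, and the soliton rotates rigidly in it. For torus links, including the Hopf link and the trefoil knot, a second construction places the link in the bulk of the soliton: it is the entire zero set in a spherical layer that carries more than 30% of the norm. Stability holds against perturbations of arbitrary symmetry. All results are analytical.

**Acronyms**

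3D – three-dimensional

b.c. – boundary condition(s)

BdG – Bogoliubov–de Gennes

GP – Gross–Pitaevskii

## I. Introduction: The objective of this paper

Self-repulsion can confine a wave field without an external trap if its strength increases fast enough with the distance from the center (Borovkova *et al.*, 2011a,b). The corresponding 3D GP equation is

$$i\psi_t+\tfrac12\nabla^2\psi-\sigma(r)|\psi|^2\psi=0,\qquad \sigma(r)>0. \tag{1.1}$$

The review by Malomed (2021) collects the states that have been found, mainly numerically, to be stable in this model. The most complex is the hopfion (Kartashov *et al.*, 2014), whose vortex set is one unknotted ring, possibly threaded by a straight line. The review ends by asking whether stable structures made of two linked rings can be created.

Related studies suggest that stability is the hard part. In simulations of a uniform condensate, vortex knots untie (Kleckner, Kauffman, and Irvine, 2016). In suitably anisotropic traps, torus knots and links survive for long but finite times (Ticknor, Ruban, and Kevrekidis, 2019); that work left open the construction of exact rotating solutions and their stability. Stable torus links are known in a reduced filament model (Kolokolnikov, Ticknor, and Kevrekidis, 2019). In *linear* equations, knotted zeros were constructed by Berry and Dennis (2001), and arbitrary links by Enciso and Peralta-Salas (2013) and Enciso, Hartley, and Peralta-Salas (2018). We know of no published stable linked or knotted solution of Eq. (1.1).

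We look for rigidly rotating solutions, in spherical coordinates:

$$\psi=e^{-i\mu t}w(r,\theta,\varphi-\Omega t). \tag{1.2}$$

A *soliton* is a smooth solution of this form with finite norm and Hamiltonian. It is *linearly stable* if all its BdG frequencies are real and every finite-energy solution of the linearized equation stays bounded, up to a phase shift and a rotation about the $z$ axis. A zero of $w$ is *regular* if $dw$ has real rank two there. Closed curves of regular zeros are unit vortices, and their link type survives $C^1$-small changes of $w$.

**Theorem 1.** *For every smooth link $\mathcal L\subset\mathbb R^3$ with finitely many components, there is a smooth positive radial profile $\sigma$ for which Eq. (1.1) has a linearly stable soliton (1.2) whose zero set contains a union of regular components isotopic to $\mathcal L$.*

**Theorem 2.** *If $\mathcal L$ is the torus link $T(n,d)$ with $n,d\ge2$, the soliton can be chosen so that its whole zero set in a layer $r_1\le r\le r_2$ is a regular copy of $\mathcal L$, and this layer carries more than 30% of the norm.*

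In both theorems $\sigma$ may be taken larger than $e^{r^2}$ at large $r$. The case $n=d=2$ gives two linked vortex rings. The profile depends on the link, but it is a function of $r$ alone, so it contains no channel that could pin the vortex lines.

The presentation is organized as follows. Section II formulates a stability criterion that survives perturbations. Section III transfers stable states from a bounded domain to the whole space. Sections IV and V prove Theorems 1 and 2. Section VI states the limits of the results.

## II. The basic setting and the stability criterion

### A. Rotating states and the BdG equations

Substituting Eq. (1.2) in Eq. (1.1) gives

$$Tw+\sigma|w|^2w=0,\qquad T=-\tfrac12\nabla^2-\Omega L_z-\mu,\qquad L_z=-i\partial_\varphi. \tag{2.1}$$

In the rotating frame, a perturbation $ue^{-i\nu t}+\bar ve^{i\bar\nu t}$ obeys $J\mathcal H\Psi=\nu\Psi$, where $\Psi=(u,v)$, $J=\mathrm{diag}(1,-1)$, and

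$$\mathcal H=\begin{pmatrix}T+2\sigma|w|^2&\sigma w^2\\ \sigma\bar w^2&\bar T+2\sigma|w|^2\end{pmatrix}. \tag{2.2}$$

This is the complexified Hessian of the energy in that frame. It is defined by its quadratic form on functions with finite

$$Q(u)=\int\left(|\nabla u|^2+|u|^2+\sigma|w|^2|u|^2\right). \tag{2.3}$$

As an auxiliary problem, we also consider Eq. (2.1) in bounded spherically symmetric domains with zero b.c. There $\sigma\ge0$ is bounded, apart from a possible delta function on a sphere. Functions and resolvents are always extended by zero to $\mathbb R^3$, and $\|\cdot\|$ is the $L^2$ norm.

In every case below, both $T$ and $\bar T$ satisfy

$$\langle u,Tu\rangle+\tfrac12\int\sigma|w|^2|u|^2\ge\tfrac14Q(u)-A\|u\|^2,\qquad \|ru\|^2\le CQ(u). \tag{2.4}$$

In bounded domains this follows from $|\langle u,L_zu\rangle|\le\|ru\|\|\nabla u\|$. In the whole space it will follow from Eq. (3.3). The potential matrix in Eq. (2.2) lies between $\sigma|w|^2$ and $3\sigma|w|^2$, so $\mathcal H+A$ is positive with compact inverse. The spectrum of $J\mathcal H$ is discrete, because in the energy inner product it is a bounded perturbation of the self-adjoint operator $J(\mathcal H+A)$.

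We will use the inequality

$$\mathrm{Re}\left[(|a|^2a-|b|^2b)\overline{(a-b)}\right]\ge\tfrac12(|a|^2+|b|^2)|a-b|^2\ge\tfrac14|a-b|^4. \tag{2.5}$$

The perturbations $iw$ and $\partial_\varphi w$ give zero modes of $\mathcal H$. To see that the second has finite energy, let $W=w(r,\theta,\varphi+\tau)-w$. Equations (2.1), (2.4) and (2.5) give

$$Q(W)\le4A\|W\|^2\le4A|\tau|\,\|rw\|\,\|\nabla W\|,$$

so $Q(W)=O(\tau^2)$. The two modes are independent if $w$ contains at least two azimuthal harmonics.

All stationary states will lie in the real subspace

$$X=\{w\in L^2:\ w(r,\pi-\theta,-\varphi)=\overline{w(r,\theta,\varphi)}\}. \tag{2.6}$$

Both zero modes are odd under this symmetry. No symmetry is imposed on perturbations.

### B. Robust states

We use the standard comparison of the Morse index with Krein signatures (see Kapitula, Kevrekidis, and Sandstede, 2004). An eigenvalue $\nu$ of $J\mathcal H$ has *negative type* if $\mathcal H$ is negative definite on its eigenspace. Since $\langle\Psi,\mathcal H\Psi\rangle=\nu\langle\Psi,J\Psi\rangle$, such an eigenvalue is real, nonzero and semisimple, and $J$ is definite on its eigenspace.

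We call $\mathcal H$ *robust* if $\dim\ker\mathcal H=2$ and its number of negative eigenvalues, $\mathrm{ind}\,\mathcal H$, equals the total multiplicity of the eigenvalues of negative type. A solution $w\in X$ is robust if it contains at least two azimuthal harmonics and its $\mathcal H$ is robust. Such a solution is nondegenerate within $X$.

**Lemma 1.** *A robust solution is linearly stable.*

*Proof.* The eigenspaces of negative type are mutually $\mathcal H$-orthogonal, so their sum is a maximal negative subspace. Let $\Pi$ be the spectral projection onto it. On the invariant complement, $\mathcal H\ge0$, with null space $\ker\mathcal H$. By compactness, the conserved quantity

$$\langle\Psi,\mathcal H\Psi\rangle-2\langle\Pi\Psi,\mathcal H\Pi\Psi\rangle$$

is equivalent to the squared $Q$-distance of $\Psi$ from $\ker\mathcal H$. This gives boundedness and excludes nonreal frequencies. ∎

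**Lemma 2.** *Let solutions $w_k\in X$, possibly with different coefficients and domains, converge in $L^2$ to a robust solution $w$. Suppose that Eq. (2.4) holds with a common $A$, and that $(\mathcal H_k+A)^{-1}\to(\mathcal H+A)^{-1}$ in norm. Then $w_k$ is robust for large $k$.*

*Proof.* The eigenvalues of $\mathcal H_k$ converge, and two of them vanish by symmetry. Hence the index and the kernel dimension are preserved. With $G_k=(\mathcal H_k+A)^{-1}$, the identity

$$(\mathcal H_k-\nu J)^{-1}=[1-G_k(A+\nu J)]^{-1}G_k$$

shows that the spectral projections of $J\mathcal H_k$ converge in norm. Near each eigenvalue of negative type, $J$ therefore stays definite on the spectral subspace, so the perturbed eigenvalues have negative type. Their total multiplicity already equals the index, which it cannot exceed. ∎

### C. The limit of weak nonlinearity

The next lemma is a form of the usual small-amplitude reduction; see García-Azpeitia and Pelinovsky (2017) for its use with planar rotating vortices.

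Let $T_0$ be the operator $T$ with parameters $\mu_0,\Omega_0$ in a ball or a shell, and let $\sigma$ be smooth and positive. Let $u\in X$ contain at least two azimuthal harmonics and be a critical point of

$$\mathcal G(u)=\tfrac12\int\sigma|u|^4-\langle u,(\alpha+\beta L_z)u\rangle \tag{2.7}$$

restricted to $\ker T_0$. In Eq. (2.2), replace $w$ by $u$ and $T$ by $-\alpha-\beta L_z$. Denote by $\mathcal W(\nu_0)$ the compression of the resulting operator to

$$E(\nu_0)=\ker(T_0-\nu_0)\oplus\ker(\bar T_0+\nu_0). \tag{2.8}$$

**Lemma 3.** *Suppose that the matrix $\mathcal W(0)$ is robust and that, for each $\nu_0\ne0$, $J$ is definite on every eigenspace of $J\mathcal W(\nu_0)$. Then, for small $\varepsilon>0$, Eq. (2.1) with coefficients $\varepsilon\sigma$, $\mu_0+\varepsilon\alpha$, $\Omega_0+\varepsilon\beta$ has a robust solution $w=u+O(\varepsilon)$ in $C^2$.*

*Proof.* The critical point is nondegenerate in $X$, so Lyapunov–Schmidt reduction gives $w$. Put $\mathcal T_0=\mathrm{diag}(T_0,\bar T_0)$. First-order perturbation theory and the two exact zero modes give

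$$\dim\ker\mathcal H=2,\qquad \mathrm{ind}\,\mathcal H=\mathrm{ind}\,\mathcal T_0+\mathrm{ind}\,\mathcal W(0).$$

The eigenvalues of $J\mathcal H$ near $\nu_0$ are $\nu_0+\varepsilon\nu_1+o(\varepsilon)$, where $\nu_1$ is an eigenvalue of $J\mathcal W(\nu_0)$. The associated spectral subspaces converge as $\varepsilon\to0$.

For $\nu_0\ne0$, the limiting subspaces are $J$-definite and mutually $J$-orthogonal. So the number of eigenvalues of negative type near $\nu_0$ is the index of $\mathcal T_0=\nu_0J$ on $E(\nu_0)$. Finitely many $\nu_0$ contribute, with total $\mathrm{ind}\,\mathcal T_0$. The cluster at $\nu_0=0$ supplies the remaining $\mathrm{ind}\,\mathcal W(0)$. ∎

The second hypothesis is automatic when one summand in Eq. (2.8) is trivial, which holds for all but finitely many $\nu_0$.

## III. Nonlinear walls: from a bounded domain to the whole space

### A. A single wall

Let $B'$ be a ball or a shell. We use three limits as $K\to\infty$, each leading to a problem with coefficient $\sigma$ in a domain $B$.

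- *Thick wall:* $\sigma_K=\sigma+K\omega$, with $\sigma$ bounded. The continuous radial function $\omega$ is positive on one side of a sphere $S\subset B'$ and vanishes on the other side, which is $B$.
- *Thin wall:* the same, with $\omega$ the delta function on $S$ and $B=B'\setminus S$.
- *Smoothing:* $B=B'$, and $\sigma_K$ is the convolution of $\sigma\not\equiv0$ with a normalized Gaussian of width $1/K$. It is radial, positive and analytic in $\mathbb R^3$.

Fix $A$ with $T+A>0$ in $B'$. Let $\Phi_K(f)$ be the unique minimizer in $H_0^1(B')$ of

$$\langle u,(T+A)u\rangle+\tfrac12\int\sigma_K|u|^4-2A\,\mathrm{Re}\langle f,u\rangle. \tag{3.1}$$

Define $\Phi$ in the same way for the limit problem. These are compact maps of $X$ whose fixed points are the solutions of Eq. (2.1). Their Leray–Schauder degree does not depend on $A$.

**Lemma 4.**

*(i) Let $\mathcal O\subset X$ be an open ball with no fixed point of $\Phi$ on its boundary. For large $K$ the same holds for $\Phi_K$, and the degrees agree. Every sequence of solutions $w_K\in\overline{\mathcal O}$ has a subsequence converging in $H^1$ to a solution $w$ of the limit problem.*

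*(ii) For either wall, suppose that $w_K\to w$ and that the jump of $\partial_rw$ across $S$ is nonzero almost everywhere. If the integrals (2.3) over $B'$, formed with $\sigma_K,w_K$, are bounded for a sequence $u_K\in H^1(B')$, then $u_K\to0$ in $L^2(S)$.*

*(iii) For smoothing, and for a thin wall with that jump condition, every robust $w$ is the $H^1$ limit of robust solutions $w_K$.*

*Proof.* (i) Let $f_K\rightharpoonup f$. For a wall, the minimizers are bounded in $H^1$, and their weak limits lie in $H_0^1(B)$. Comparison with the trial function $\Phi(f)$ and lower semicontinuity give

$$\Phi_K(f_K)\to\Phi(f)\ \text{ in }H^1,\qquad K\int\omega|\Phi_K(f_K)|^4\to0.$$

For smoothing, the trace theorem gives $\int\sigma_K|u|^4\le C\|u\|_{H^1}^4$ uniformly in $K$. At each fixed $u$, the first and second derivatives of this quartic functional converge in norm. For smooth $u$, this follows from the Hölder continuity in $r$ of the $L^2$ traces of $H^1$ functions. For general $u$, it follows by density. Uniform convexity of (3.1) again gives $\Phi_K(f_K)\to\Phi(f)$ in $H^1$.

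Thus $\Phi_K\to\Phi$ uniformly on bounded sets, which proves (i).

(ii) Pass to a subsequence with $u_K\rightharpoonup u$. Test the equation for $w_K$ with $\chi u_K$, where $\chi$ is smooth and supported near $S$. The wall term is at most

$$C\Big(K\int\omega|w_K|^4\Big)^{1/2}\Big(K\int\omega|w_K|^2|u_K|^2\Big)^{1/2}\to0.$$

The other terms converge, and integration by parts gives $\int_S[\partial_rw]\,\overline{\chi u}=0$. Hence $u=0$ on $S$. Compactness of the trace proves the claim.

(iii) A robust solution has local degree $\pm1$, so (i) gives $w_K\to w$. For smoothing, the Hessian forms converge in norm on $H^1_0$. For the thin wall, (ii) shows that sequences of bounded energy have subsequences converging in $L^2$ to elements of $H_0^1(B)$. Test functions from that space do not feel the wall. Hence $(\mathcal H_K+A)^{-1}f_K\to(\mathcal H+A)^{-1}f$ whenever $f_K\rightharpoonup f$, which implies norm convergence. Lemma 2 applies in both cases. ∎

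### B. Extension to the whole space

**Lemma 5.** *Let $\sigma_0$ be radial, positive and analytic in $\mathbb R^3$, and let $w$ be a robust solution with this coefficient in a ball or shell $B$. Then there are smooth positive radial profiles, equal to $\sigma_0$ in $B$ and larger than $e^{r^2}$ at large $r$, with robust solitons converging to $w$ in $H^1(\mathbb R^3)$ and in $C^1_{\rm loc}(B)$.*

*Proof.* Fix $\delta>0$. Cut the complement of $B$ into thin concentric layers, the innermost being a small ball if $B$ is a shell. Attach them one at a time, obtaining connected domains $B=B_0\subset B_1\subset\cdots$ that exhaust $\mathbb R^3$.

Let the $j$-th layer be attached along the sphere $S_j$ of radius $b_j$. Set

$$\sigma_j=\sigma_{j-1}+K_j\,\chi\big(\pm(r^2-b_j^2)\big),$$

where $\chi(s)=e^{-1/s}$ for $s>0$ and $\chi(s)=0$ otherwise. The sign is chosen so that the new term vanishes in $B_{j-1}$.

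Take a ball $\mathcal O\subset X$ about $w$ whose closure contains neither $0$ nor another solution in $B$. Let $\mathcal S_j$ be the set of solutions in $B_j$ lying in $\overline{\mathcal O}$. It is compact in $H^1$.

Since $\sigma_j$ is analytic near $\partial B_j$, these solutions are analytic up to that boundary (Morrey, 1958). Their normal derivative cannot vanish identically on a boundary sphere, by unique continuation. It is therefore nonzero almost everywhere, as Lemma 4(ii) requires.

Given any numbers $\delta_i>0$, Lemma 4 allows us to choose $K_j$ successively so large that:

1. the degree in $\mathcal O$ remains $\pm1$;
2. each element of $\mathcal S_j$ is within $2^{-j}\delta$ of $\mathcal S_{j-1}$ in $H^1$;
3. for each $w_j\in\mathcal S_j$ and each $i\le j$, the following holds for all $u\in H^1(B_i)$, with best constant strictly below $\delta_i$:

$$\int_{S_i}|u|^2\le\delta_i\int_{B_i}\left(|\nabla u|^2+|u|^2+\sigma_i|w_j|^2|u|^2\right). \tag{3.2}$$

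For $i=j$, the last property follows from Lemma 4(ii) by contradiction. For $i<j$, it follows from the continuity of the best constant with respect to $w_j\in H^1$. Taking $K_j$ still larger gives the required growth. The sum defining $\sigma=\lim\sigma_j$ is locally finite, so $\sigma$ is smooth.

A subsequence of $w_j\in\mathcal S_j$ converges, weakly in $H^1$ and locally smoothly, to a solution $w_\delta$ in $\mathbb R^3$. It satisfies $\|w_\delta-w\|_{H^1}\le\delta$ and all the inequalities (3.2).

In the $i$-th layer, of thickness $h_i$, the Poincaré inequality reads

$$\int|u|^2\le C\Big(h_i\int_{S_i}|u|^2+h_i^2\int|\nabla u|^2\Big).$$

Choosing $h_i$ and $\delta_i$ small enough at the outset, and summing over the layers, we obtain

$$\int_{\mathbb R^3\setminus B}(1+r^2)|u|^2\le\delta\,Q(u). \tag{3.3}$$

The same bound holds for each $w_j$ in $B_j$. Together with

$$\tfrac12\|\nabla w_j\|^2+\int\sigma|w_j|^4\le|\Omega|\,\|rw_j\|\,\|\nabla w_j\|+|\mu|\,\|w_j\|^2,$$

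it bounds $\int\sigma|w_j|^4$. Thus $w_\delta$ is a soliton.

Finally, let $\delta\to0$. Equation (3.3) gives Eq. (2.4) uniformly. It also shows that $Q$-bounded sequences have subsequences converging in $L^2(\mathbb R^3)$ to elements of $H_0^1(B)$. As in Lemma 4(iii), the resolvents converge in norm, and Lemma 2 makes $w_\delta$ robust. Convergence in $C^1_{\rm loc}(B)$ follows from elliptic regularity. ∎

It remains to construct robust linked states in bounded domains.

## IV. Arbitrary knots and links

The state consists of a rotating core in $r<1$, a thin wall on the unit sphere $S$, and a linear cavity $1<r<b$. The wall generates many spherical harmonics. The radius $b$ is tuned so that the cavity amplifies a prescribed combination of them. We write $\zeta=\sin\theta\,e^{i\varphi}$.

### A. Selection of the harmonics

Theorem 1.3 of Enciso and Peralta-Salas (2013), applied to two Laplace equations, gives a complex harmonic function in $\mathbb R^3$ whose zero set contains a union of components isotopic to $\mathcal L$. These components are regular by their construction.

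Translate them into a closed ball in the half-space $x_1>0$. By Runge's theorem for harmonic functions, a harmonic polynomial approximates this function on the ball and approximates zero on its mirror image. Subtracting its reflection gives a harmonic polynomial $P$, odd in $x_1$, with a regular copy of $\mathcal L$ in $x_1>0$. Let $p=\deg P$.

Let $\omega_0$ be the point of the upper hemisphere with $\zeta=i/2$.

**Lemma 6.** *There are finitely many spherical harmonics $Y_j=Y_{l_jm_j}$, with distinct $m_j>0$ and even $l_j-m_j$, whose real linear combinations realize every complex jet of order $p-1$ at $\omega_0$.*

*Proof.* Every real linear functional on these jets has the form

$$f\mapsto\mathrm{Re}\,[q(\zeta\partial_\zeta,\bar\zeta\partial_{\bar\zeta})f](\omega_0),$$

with a complex polynomial $q$. For fixed $m$, the harmonics with even $l-m$ have the same real span as $\zeta^{m+k}\bar\zeta^k$, $k\ge0$.

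If the functional annihilates these for all $m>M$, then $\mathrm{Re}[i^mq(m+k,k)]=0$ for all such $m,k$. Even and odd $m$ show that both parts of $q$ vanish. So any proper subspace of jets can be enlarged by adding a harmonic with a new, larger $m$. ∎

### B. The rotating core

In the unit ball, the lowest eigenvalues $\lambda_l$ of $-\nabla^2$ with angular momentum $l=0,\dots,5$ are the squared first zeros of spherical Bessel functions. Their tabulated values are

$$9.87,\quad20.19,\quad33.22,\quad48.83,\quad66.95,\quad87.53.$$

For $l\ge6$, comparison of the centrifugal terms gives $\lambda_l-\lambda_{l-1}\ge2l>\lambda_1-\lambda_0$. Take $\mu_0=\lambda_0/2$ and $\Omega_0=(\lambda_1-\lambda_0)/2$. Then $T_0\ge0$, and its kernel is spanned by the lowest modes $U_0,U_1$ with $l=m=0$ and $l=m=1$. Normalize them by $-\frac12\partial_rU_0=1$ and $-\frac12\partial_rU_1=\zeta$ on $S$.

On $a_0U_0+a_1U_1$, the quartic part of Eq. (2.7) is

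$$\tfrac12\left(I_{00}|a_0|^4+4I_{01}|a_0|^2|a_1|^2+I_{11}|a_1|^4\right),\qquad I_{ij}=\int\sigma|U_i|^2|U_j|^2.$$

For $\sigma=1+K^2e^{-Kr^2}$, $I_{00}$ diverges as $K\to\infty$, while $I_{01}$ and $I_{11}$ have positive finite limits. Fix $K$ with $I_{00}I_{11}>4I_{01}^2$.

For any $\tau\in(0,1)$, suitable $\alpha,\beta$ then make $U_0+\tau U_1$ a minimum of $\mathcal G$, degenerate only in the two phases. Lemma 3 gives a robust core $w_c$, with a coefficient that we denote $\sigma_c$. Define $Z$ on $S$ by

$$|Z|^2Z=-\tfrac12\partial_rw_c=1+\tau\zeta+O(\varepsilon). \tag{4.1}$$

The right-hand side is analytic and does not vanish. Hence the coefficients $Z_{lm}=\langle Y_{lm},Z\rangle$ decay exponentially in $l$. They are real for even $l-m$, since $w_c\in X$.

At $\varepsilon=0$ we have $Z=(1+\tau\zeta)^{2/3}(1+\tau\bar\zeta)^{-1/3}$. For $l=m+2k$ and $m>0$, this gives

$$Z_{lm}=\tau^l\binom{2/3}{m+k}\binom{-1/3}{k}\langle Y_{lm},\zeta^{m+k}\bar\zeta^k\rangle+O(\tau^{l+2}).$$

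The leading coefficient is nonzero. We fix $\tau$, and then $\varepsilon$, so that $Z_j=Z_{l_jm_j}\ne0$ for all the harmonics of Lemma 6.

These properties survive small changes of $\mu,\Omega$. Put $\kappa_m^2=2(\mu+\Omega m)$, and call $m$ *open* if $\kappa_m^2>0$. Every $m>0$ is open. Let $c_{lm},s_{lm}$ solve

$$-f''+l(l+1)r^{-2}f=\kappa_m^2f \tag{4.2}$$

with $(f,f')=(1,0)$ and $(0,1)$ at $r=1$, respectively. For open $m$, $s_{lm}$ is asymptotic to a multiple of $\sin(\kappa_mr+\beta_{lm})$. We choose $\mu,\Omega$ so that:

- (G1) the open $\kappa_m$ are rationally independent;
- (G2) for each open $m$, the phases $\beta_{lm}$ with different $l$ are distinct modulo $\pi$.

Both hold for almost all $\mu,\Omega$. For (G1), the square roots have different branch points. For (G2), the phase is analytic in $\kappa>0$ and equals $-\kappa-l(l+1)/(2\kappa)+O(\kappa^{-2})$ at large $\kappa$, so phase differences are not constant.

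### C. Tuning of the cavity

The solution of $Tv=0$ in $1<r<b$, with $v=Z$ at $r=1$ and $v=0$ at $r=b$, is

$$v_b=\frac1r\sum_{l,m}Z_{lm}\,[c_{lm}(r)+D_{lm}(b)s_{lm}(r)]\,Y_{lm},\qquad D_{lm}=-\frac{c_{lm}(b)}{s_{lm}(b)}. \tag{4.3}$$

The functions $c_{lm},s_{lm}$ and their derivatives are bounded by $C(1+l)e^{Cl(r-1)}$ near $r=1$. We can therefore fix $\rho>0$ so that, with $C^1$ norms on the collar $1\le r\le1+\rho$,

$$\sum_{l,m}(1+l)^4|Z_{lm}|\left(\|c_{lm}Y_{lm}/r\|_{C^1}+\|s_{lm}Y_{lm}/r\|_{C^1}\right)<\infty. \tag{4.4}$$

First we find real $a_j\ne0$ such that

$$v_*=r^{-1}\sum_ja_js_{l_jm_j}Y_j \tag{4.5}$$

has a regular copy of $\mathcal L$ inside the collar. Use positively oriented coordinates $x=(x_1,x')$, where $x_1=r-1$ and $x'$ are normal coordinates on $S$ at $\omega_0$. By Lemma 6, we can give $\sum a_jY_j$ the same jet of order $p-1$ as $\delta^{p-1}\partial_1P(0,x'/\delta)$, with $a_j$ bounded as $\delta\to0$.

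The function $\delta^{-p}v_*(\delta x)$ vanishes at $x_1=0$ and solves an equation whose coefficients tend to those of the Laplace equation. That equation determines its Taylor coefficients through order $p$ from the Cauchy data, so they tend to those of $P$. The Taylor remainder is $O(\delta)$ in $C^1_{\rm loc}$. Hence $\delta^{-p}v_*(\delta x)\to P$ in $C^1_{\rm loc}$. We fix a small $\delta$ and perturb the $a_j$ to make them nonzero.

**Lemma 7.** *For every $e>0$ there are $\Lambda>0$ and a set of radii $b$ of positive measure such that $\|v_b/\Lambda-v_*\|_{C^1}\le Ce$ on the collar, with $C$ independent of $e$.*

*Proof.* We first bound the set of radii at which a given harmonic is resonant. For $f=c_{lm}+D_{lm}s_{lm}$, the Wronskian identity gives $D_{lm}'(b)=s_{lm}(b)^{-2}=f'(b)^2$. The quantity $f'^2+[\kappa_m^2-l(l+1)/r^2]f^2$ is nondecreasing in $r$. Therefore

$$D_{lm}'\ge D_{lm}^2+\kappa_m^2-l(l+1).$$

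In particular, $D_{lm}'\ge D_{lm}^2/2$ whenever $|D_{lm}|\ge C(1+l)$. A unit interval contains at most $C(1+l)$ poles of $D_{lm}$. For large $\Lambda$, the subset of any unit interval on which $|D_{lm}|>\Lambda(1+l)^4$ thus has measure at most $C\Lambda^{-1}(1+l)^{-3}$. Summing over $m$ and $l>l_*$ gives

$$\mathrm{meas}\{b:\ |D_{lm}(b)|>\Lambda(1+l)^4\text{ for some }l>l_*,\ m\}\le\frac{C}{\Lambda l_*} \tag{4.6}$$

in every unit interval.

For fixed $l$ and open $m$, as $b\to\infty$,

$$D_{lm}(b)=A_{lm}-B_{lm}\cot(\kappa_mb+\beta_{lm})+o(1),\qquad B_{lm}>0, \tag{4.7}$$

uniformly when the phase stays away from the pole. For the other $m$, $D_{lm}$ stays bounded.

For large $\Lambda$ and then large $b$, the condition

$$|Z_jD_{l_jm_j}/\Lambda-a_j|<e \tag{4.8}$$

holds when $\kappa_{m_j}b$ lies, modulo $\pi$, in an interval of length $c(e)/\Lambda$. This interval approaches $-\beta_{l_jm_j}$ as $\Lambda\to\infty$. By (G2), the other $D_{lm_j}$ with $l\le l_*$ are bounded there, independently of $\Lambda$. For each remaining open $m$ with $|m|\le l_*$, fix a closed phase interval avoiding the poles with $l\le l_*$.

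By (G1) and Kronecker's theorem, all these phase conditions hold together on arbitrarily distant intervals of $b$ of length $c'(e)/\Lambda$. The constant $c'(e)$ does not depend on $l_*$, provided that $\Lambda$ is large enough.

Choose $l_*\ge\max l_j$ so that (4.6) is less than half this length and the tail $l>l_*$ of (4.4) is less than $e$. Then choose $\Lambda$ so large that the remaining bounded terms contribute less than $e$ to $v_b/\Lambda$. Finally, take a sufficiently distant interval and remove the set (4.6). On what is left, Eq. (4.8) gives the estimate. ∎

For small $e$, the field $v_b$ thus contains a regular copy of $\mathcal L$.

Each Dirichlet eigenvalue $\nu_i(b)$ of $T$ in the cavity decreases strictly with $b$. By discarding countably many radii, we ensure that $\nu_i+\nu_j\ne0$ for all $i,j$, and that no $\pm\nu_i$ is a BdG frequency of the core. Each negative $\nu_i$ then gives a pair of eigenvalues of negative type. Hence $w_c$, extended by zero, is robust in the disjoint union of the unit ball and the cavity. We fix such a $b$.

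### D. The field transmitted by the wall

In the ball $r<b$, take $\sigma=\sigma_c+K\delta(r-1)$, with $\sigma_c=0$ for $r>1$. By Eq. (4.1) and Lemma 4(iii), there are robust solutions $w_K\to w_c$. Put

$$\gamma=K^{-1/3},\qquad V_K=(w_K-w_c)/\gamma,\qquad Z_K=V_K|_S.$$

We show that $Z_K\to Z$. Subtracting the two stationary equations and using Eq. (4.1), we get, for every test function $\phi$,

$$\gamma\langle\phi,TV_K\rangle+\int\sigma_c\left(|w_K|^2w_K-|w_c|^2w_c\right)\bar\phi+\int_S\left(|Z_K|^2Z_K-|Z|^2Z\right)\bar\phi=0. \tag{4.9}$$

For each $e>0$ there is $C_e$ such that, for large $K$,

$$\|V_K\|\le e\|V_K\|_{H^1}+C_e\|Z_K\|_{L^2(S)}. \tag{4.10}$$

Otherwise, a subsequence of $V_K/\|V_K\|_{H^1}$ would converge weakly to a nonzero element of $X$ with zero trace on $S$. By Eq. (4.9), it would solve the linearized equation in the ball and in the cavity, contradicting nondegeneracy.

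Take $\phi=V_K-\tilde Z$, where $\tilde Z\in H_0^1$ is a fixed smooth extension of $Z$. By Eqs. (2.5) and (4.10), the real part of the first two terms in Eq. (4.9) is at least $\gamma\big[c\|V_K\|_{H^1}^2-C(1+\|Z_K\|_{L^2(S)}^2)\big]$. Hence

$$\|Z_K-Z\|_{L^4(S)}^4\le C\gamma\left(1+\|Z_K\|_{L^2(S)}^2\right),$$

and $Z_K\to Z$.

In the cavity, $V_K=w_K/\gamma$ solves $TV_K=0$. The radial factors in Eq. (4.3) are at most $r^{-l/2}$ for large $l$, by the maximum principle. So $w_K/\gamma\to v_b$ in $C^1_{\rm loc}$ there, and $w_K$ contains a regular copy of $\mathcal L$ for large $K$.

We fix $K$, smooth the coefficient by Lemma 4(iii), and apply Lemma 5. By elliptic regularity, both steps change the field arbitrarily little in $C^1$ near the link. Lemma 1 completes the proof of Theorem 1. ∎

## V. Torus links in the bulk of the soliton

### A. Three modes of a spherical shell

Fix $n,d\ge2$ and put $k=3d-1$. Consider the shell $|r-R|<\pi/2$, with $x=r-R+\pi/2$. Its Dirichlet modes are $r^{-1}f_{l,j}(r)Y_{lm}$, with eigenvalues $\lambda_{l,j}$ of $-\nabla^2$.

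For bounded $j$ and $l=O(R)$, as $R\to\infty$,

$$\lambda_{l,j}=j^2+\frac{(l+\frac12)^2}{R^2}+O(R^{-2}),\qquad f_{l,j}\to\sqrt{2/\pi}\,\sin jx\ \text{ in }C^2. \tag{5.1}$$

Indeed, the $O(1/R)$ term of the centrifugal potential is odd about $r=R$ and does not contribute at first order. For bounded $l$, more precisely, $\lambda_{l,j}=j^2+l(l+1)/R^2+O(R^{-3})$.

For each large odd $\ell$, the intermediate value theorem gives a radius with

$$\lambda_{\ell,k-1}=\lambda_{0,k}\equiv\lambda_F,\qquad R=\frac{\ell+\frac12}{\sqrt{2k-1}}+O(\ell^{-1}). \tag{5.2}$$

Put $\lambda_U=\lambda_{n,3}$ and define the normalized modes

$$U=r^{-1}f_{n,3}Y_{nn}\equiv h(r)\zeta^n,\qquad F=r^{-1}f_{0,k}Y_{00},\qquad G=r^{-1}f_{\ell,k-1}Y_{\ell0}.$$

The interior zeros $r_1,r_2$ of $h$ lie near $x=\pi/3$ and $2\pi/3$. Choose the sign of $U$ so that $h>0$ between them. The share of the norm of $U$ in this layer tends to $1/3$. Neither $f_{0,k}$ nor $f_{\ell,k-1}$ vanishes at $r_1$ or $r_2$, since $3$ divides neither $k$ nor $k-1$.

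**Lemma 8.** *There are arbitrarily large odd $\ell$ with the following properties.*

*(a) Suppose that $\lambda_{l_1,j_1}+\lambda_{l_2,j_2}=2\lambda_U$, and that either $l_1=l_2$ or $|l_1-l_2|\le2n\le l_1+l_2$. Then both index pairs equal $(n,3)$.*

*(b) Different multiplets with eigenvalue $\lambda_F$ have values of $l$ differing by more than $2n$.*

*(c) The integrals $I_m=\int_{S^2}|Y_{\ell m}|^2\sin^{2n}\theta$ satisfy $I_m>I_0$ for $m\ne0$.*

*Proof.* (a) The eigenvalues are bounded, so Eq. (5.1) applies. With $q=18-j_1^2-j_2^2$, it gives

$$(l_1+l_2+1)^2=2qR^2+O(1),$$

and hence $0\le q\le16$. If $q\ge1$, Eq. (5.2) implies

$$l_1+l_2+1=\xi_q(2\ell+1)+o(1),\qquad \xi_q=\sqrt{q/(4k-2)}\in(0,1).$$

By Dirichlet's approximation theorem, there are odd $\ell\to\infty$ for which $(2\ell+2)\xi_q\to0$ modulo $1$ for all sixteen values of $q$. The right-hand side then tends to $-\xi_q$ modulo $1$, so it cannot be an integer.

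If $q=0$, then $j_1=j_2=3$ and $l_1,l_2$ are bounded. The sharper expansion gives $l_1(l_1+1)+l_2(l_2+1)=2n(n+1)$. Under either hypothesis, convexity forces $l_1=l_2=n$.

(b) Such multiplets have different $j$, and $(l+\frac12)^2=(k^2-j^2)R^2+O(1)$.

(c) Multiplication by $\cos\theta$ couples $Y_{lm}$ to $Y_{l-1,m}$ with squared matrix element $(l^2-m^2)/(4l^2-1)$. Expanding $(1-\cos^2\theta)^n$ shows that $I_m$ is a polynomial of degree at most $n$ in $y=m^2/\ell^2$. As $\ell\to\infty$, its coefficients tend to those of

$$\frac1\pi\int_0^\pi(\sin^2\chi+y\cos^2\chi)^n\,d\chi.$$

This polynomial has a strictly positive derivative on $0\le y\le1$. ∎

We fix such an $\ell$ and take $\mu_0=\lambda_F/2$ and $\Omega_0=(\lambda_U-\lambda_F)/(2n)$. Then $U,F,G\in\ker T_0$. The kernel may contain other modes, but by (a) its only mode with $m=n$ is $U$.

### B. Removal of the resonances

For a real continuous radial function $s$, define

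$$M=2\sum_\lambda\Pi_\lambda\,s|U|^2\,\Pi_\lambda,\qquad c_F=2\int s|U|^2F^2,\qquad c_G=2\int s|U|^2G^2,\qquad c_U=\int s|U|^4,$$

where $\Pi_\lambda$ are the eigenprojections of $-\nabla^2$. Restrict $s$ to the hyperplane $c_F=c_G$, and put

$$\alpha=c_F,\qquad\beta=(c_U-c_F)/n,\qquad T_1=M-\alpha-\beta L_z. \tag{5.3}$$

The function $|U|^2$ contains harmonics of degree at most $2n$. By Lemma 8(b), $M$ does not mix different multiplets at $\lambda_F$. In particular, $T_1F=T_1G=0$.

**Lemma 9.** *There is a positive $s=\sigma_0$ in this hyperplane with the following property. Let $e_1,e_2$ be joint eigenfunctions of $\nabla^2,L_z,T_1$, possibly equal, and orthogonal to $U,F,G$. If their $T_0$ eigenvalues sum to zero, their $T_1$ eigenvalues do not.*

*Proof.* The hyperplane contains positive functions. Indeed, the weight defining $c_F-c_G$ changes sign, because $f_{0,k}$ and $f_{\ell,k-1}$ have different interior zeros.

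Since $T_0$ is bounded below with discrete spectrum, only finitely many pairs of $(\lambda,m)$ sectors are involved. For each pair, the requirement is that a determinant, polynomial in $s$, be nonzero. It therefore suffices to meet each requirement separately with some $s$ in the hyperplane, of any sign.

The matrix elements of $M$ are multiples of the integrals $\int sh^2f\tilde f\,dr$, where $f,\tilde f$ are radial functions with the same $\lambda$. Each radial function has the form $e^{i\sqrt\lambda r}p_l(1/r)+\text{c.c.}$, with $p_l$ a polynomial of degree exactly $l$.

Comparing the coefficients of $e^{2i\sqrt\lambda r}$ shows that the squares $f^2$ at $\lambda_U$ and $\lambda_F$ are linearly independent modulo all the products at other eigenvalues. We may thus prescribe their integrals freely, while keeping $M$ equal to its positive definite value for $s=1$ at the other relevant eigenvalues.

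Suppose that at least one of $e_1,e_2$ has $\lambda\notin\{\lambda_U,\lambda_F\}$. Set all the prescribed integrals to zero. Then $\alpha=\beta=0$, and the sum of the $T_1$ eigenvalues is positive.

Otherwise, prescribe $c_U=0$, $c_F=c_G=1$, and $M>1$ on any further multiplets at $\lambda_F$. By Lemma 8(c), $M>1$ on the whole complement of $F,G$ at $\lambda_F$. Also $M=0$ at $\lambda_U$, and $T_1=M-1+L_z/n$. Write $M_i$ for the eigenvalue of $M$ on $e_i$. There are three cases.

- Both modes are at $\lambda_F$. Then $m_1+m_2=0$, and the sum is $M_1+M_2-2>0$.
- Only $e_1$ is at $\lambda_F$. Then $m_1+m_2=n$, and the sum is $M_1-1>0$.
- Both modes are at $\lambda_U$. Then $m_1+m_2=2n$, so both are multiples of $U$, which is excluded. ∎

Consider the matrices $\mathcal W(\nu_0)$ for $u=U$ and $\sigma=\sigma_0$. Their diagonal blocks are restrictions of $T_1$ and $\bar T_1$. An off-diagonal element $\int\sigma_0U^2\bar e_1\bar e_2$ requires $m_1+m_2=2n$, and hence $\lambda_1+\lambda_2=2\lambda_U$. Since $U^2\propto Y_{2n,2n}$, it also requires $|l_1-l_2|\le2n\le l_1+l_2$. By Lemma 8(a), only $e_1=e_2=U$ survives.

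Lemma 9 now gives the second hypothesis of Lemma 3. It also shows that $\mathrm{ind}\,\mathcal W(0)$ equals the multiplicity of the eigenvalues of negative type. The kernel of the real Hessian is the five-dimensional space

$$\mathbb R\,iU\oplus\mathbb CF\oplus\mathbb CG. \tag{5.4}$$

Indeed, on $aU$ the quadratic part of $\mathcal G$ is $2c_U(\mathrm{Re}\,a)^2$.

### C. The stable three-mode state

To lift this degeneracy, we put a strong nonlinear layer on the nodal sphere $S_1=\{r=r_1\}$ of $U$:

$$\sigma_\eta=\sigma_0+\eta\sigma_1+\eta^{-1}\delta(r-r_1),\qquad0<\eta\ll1.$$

By the independence just proved, a continuous $\sigma_1$ can be chosen with

$$c_F(\sigma_1)=-\int_{S_1}(F^2+G^2)F^2,\qquad c_G(\sigma_1)=-\int_{S_1}(F^2+G^2)G^2.$$

Keep $\alpha$ fixed and set $\alpha+n\beta=\int\sigma_\eta|U|^4$. Then $U$ remains a critical point. For $v\in\ker T_0$,

$$\mathcal G(U+\eta v)=\text{const}+\eta^2\mathcal G_2(v)+\eta^3\mathcal G_3(v)+O(\eta^4),$$

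where $\mathcal G_2$ is the quadratic form with kernel (5.4).

For $v=aF+bG$, the cubic term $2\,\mathrm{Re}\int\sigma_0\bar Uv|v|^2$ vanishes on integration over $\varphi$. Since $L_zv=0$ and $FG$ is odd in $z$,

$$\mathcal G_3=\text{const}+\frac12\int_{S_1}\left[(|a|^2-1)F^2+(|b|^2-1)G^2+2\,\mathrm{Re}(a\bar b)FG\right]^2. \tag{5.5}$$

The functions $F^2,G^2,FG$ are linearly independent on $S_1$. So $(a,b)=(1,i)$ is a minimum, degenerate only in the common phase. In $X$, where $a$ is real and $b$ is imaginary, it is nondegenerate. Lyapunov–Schmidt reduction gives a critical point

$$u_\eta=U+\eta(F+iG)+O(\eta^2). \tag{5.6}$$

The delta layer contributes only $O(\eta)$ to the matrices $\mathcal W(\nu_0)$, because $u_\eta=O(\eta)$ on $S_1$. These matrices therefore converge to those of Subsection B, and their definite eigenvalues persist.

Of the five Hessian eigenvalues that tend to zero, three are positive by Eq. (5.5), and two vanish by symmetry. The index is unchanged, so $\mathcal W(0)$ is robust. Both hypotheses of Lemma 3 hold for small $\eta$.

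### D. The vortex lines

Let $\mathcal C=[r_1,r_2]\times[0,\pi]$ in the $(r,\theta)$ plane. The function $F+iG$ has no zeros on $\partial\mathcal C$. Its interior zeros lie where both $f_{0,k}$ and the Legendre polynomial $P_\ell(\cos\theta)$ vanish.

There are $d$ such radii, near $x=j\pi/k$ with $j=d,\dots,2d-1$. At all of them $f_{0,k}'f_{\ell,k-1}$ has the same sign, because

$$\cos(j\pi)\sin\frac{(k-1)j\pi}{k}=-\sin\frac{j\pi}{k}<0.$$

At each radius, the $\ell$ zeros have alternating indices, and $\ell$ is odd. Thus $F+iG$ has winding number $\pm d$ along $\partial\mathcal C$.

Put $\varrho=h(r)\sin^n\theta$. By Eq. (5.1), it has a single maximum in $\mathcal C$ and decreases along rays from that point. Let $\chi$ be the polar angle about the maximum. In a fixed collar of $\partial\mathcal C$, Eq. (5.6) takes the form

$$u_\eta=\varrho e^{in\varphi}+\eta e^{\pm id\chi+g},$$

where $g$ is single-valued, bounded in $C^1$, and satisfies $\partial_\varphi g=O(\eta)$. Outside the collar there are no zeros for small $\eta$.

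Replace $g$ by $\tau g$, with $0\le\tau\le1$. The zeros satisfy

$$\ln\varrho-\tau\,\mathrm{Re}\,g=\ln\eta,\qquad n\varphi\mp d\chi-\tau\,\mathrm{Im}\,g=\pi\pmod{2\pi}. \tag{5.7}$$

They stay in a compact part of the open collar, where $\varrho$ is comparable to $\eta$. There $\Gamma=|\nabla\ln\varrho|$ tends to infinity uniformly as $\eta\to0$.

The Jacobian of Eqs. (5.7), along the unit direction of $\nabla\ln\varrho$ and along $\varphi$, is

$$(\Gamma+O(1))(n+O(\eta))+O(\eta)\ne0.$$

Hence the zeros are regular for every $\tau$, and they move by an isotopy. At $\tau=0$ they form the curves $n\varphi\mp d\chi=\pi$ on the torus of revolution $\varrho=\eta$. This is $T(n,d)$ or its mirror image. The reflection $z\to-z$ preserves Eq. (2.1) and exchanges the two.

We now fix $\eta$ and replace $\sigma_\eta$ by its convolution with a narrow Gaussian. The finite-dimensional critical point and the hypotheses of Lemma 3 persist. Lemmas 3 and 5 then give a robust soliton arbitrarily close to $u_\eta$, both in $L^2(\mathbb R^3)$ and in $C^1$ on the closed layer. Its zero set in the layer has the same link type, and its share of the norm there is close to $1/3$. Lemma 1 completes the proof of Theorem 2. ∎

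## VI. Conclusion

The isotropic self-defocusing model (1.1) imposes no topological restriction on the closed vortex lines of its linearly stable solitons: with a suitable radial profile, every knot and link occurs. All torus links also occur in the bulk of a soliton. This answers the question about two linked rings, with the rings understood as vortex cores, as in a hopfion.

The results have the following limits.

- Stability is linear, which is the BdG criterion used in the review. Nonlinear stability for all times is not claimed.
- The profiles are tailored, nonmonotonic and very steep, and the proofs give no numerical values for their parameters. Whether the standard anti-Gaussian profile supports a stable link remains open.
- Other vortex lines may coexist with the link. In Theorem 2 they are excluded from the layer containing it. In Theorem 1 the link is small and lies in a region of low density.

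## References

Berry M. V. and M. R. Dennis, "Knotted and linked phase singularities in monochromatic waves", Proc. R. Soc. A **457**, 2251 (2001).

Borovkova O. V., Y. V. Kartashov, B. A. Malomed, and L. Torner, "Algebraic bright and vortex solitons in defocusing media", Opt. Lett. **36**, 3088 (2011a).

Borovkova O. V., Y. V. Kartashov, L. Torner, and B. A. Malomed, "Bright solitons from defocusing nonlinearities", Phys. Rev. E **84**, 035602(R) (2011b).

Enciso A., D. Hartley, and D. Peralta-Salas, "A problem of Berry and knotted zeros in the eigenfunctions of the harmonic oscillator", J. Eur. Math. Soc. **20**, 301 (2018).

Enciso A. and D. Peralta-Salas, "Submanifolds that are level sets of solutions to a second-order elliptic PDE", Adv. Math. **249**, 204 (2013); arXiv:1007.5181.

García-Azpeitia C. and D. E. Pelinovsky, "Bifurcations of multi-vortex configurations in rotating Bose–Einstein condensates", arXiv:1701.01494 (2017).

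Kapitula T., P. G. Kevrekidis, and B. Sandstede, "Counting eigenvalues via the Krein signature in infinite-dimensional Hamiltonian systems", Physica D **195**, 263 (2004).

Kartashov Y. V., B. A. Malomed, Y. Shnir, and L. Torner, "Twisted toroidal vortex-solitons in inhomogeneous media with repulsive nonlinearity", Phys. Rev. Lett. **113**, 264101 (2014).

Kleckner D., L. H. Kauffman, and W. T. M. Irvine, "How superfluid vortex knots untie", Nature Phys. **12**, 650 (2016).

Kolokolnikov T., C. Ticknor, and P. G. Kevrekidis, "Toroidal vortex filament knots and links: existence, stability and dynamics", arXiv:1912.06100 (2019).

Malomed B. A., "Multidimensional self-trapping in linear and nonlinear potentials", arXiv:2111.00547 (2021).

Morrey C. B., "On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, II: Analyticity at the boundary", Amer. J. Math. **80**, 219 (1958).

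Ticknor C., V. P. Ruban, and P. G. Kevrekidis, "Quasistable quantum vortex knots and links in anisotropic harmonically trapped Bose–Einstein condensates", Phys. Rev. A **99**, 063604 (2019).
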